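\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\half}{\tfrac 1 2}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-reversible Metropolis-Hastings via the rejected flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-reversible Metropolis-Hastings (NRMH) algorithm of Bierkens produces a Markov chain with prescribed invariant distribution and prescribed vorticity. We give a short proof of this theorem. The flow that the algorithm rejects is the positive part of a skew-symmetric matrix, and the theorem then reduces to the identity $t^+ - (-t)^+ = t$. The same argument works on any measurable space, and it needs no symmetry of the support of the proposal.

We also reprove the theorem that makes NRMH applicable to Gaussian targets. One telescoping sum replaces four lemmas and gives a weaker restriction on the step size.
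\end{abstract}

\maketitle

Keywords and keyphrases: Markov chain Monte Carlo; Metropolis-Hastings; non-reversible Markov chains; vorticity; Jordan decomposition; Lyapunov equation

\section{Introduction}

The Metropolis-Hastings (MH) algorithm \cite{Metropolis1953,Hastings1970} turns a proposal chain into a chain with a given invariant distribution by rejecting some of the proposed moves. It rejects in such a way that detailed balance holds, and so its output is always reversible.

Chains without detailed balance can be more efficient. They may be obtained by enlarging the state space \cite{DiaconisHolmesNeal2000}, or by adding a circulation to a reversible chain \cite{Sun2010}. Bierkens \cite{Bierkens2016} showed that a circulation, described by a \emph{vorticity matrix}, can be built into the acceptance probability itself. His main result \cite[Theorem 2.5]{Bierkens2016} is that the resulting `non-reversible Metropolis-Hastings' (NRMH) chain has the intended vorticity and the intended invariant distribution. He extends it to Euclidean and to general state spaces \cite[Theorems 4.1 and A.4]{Bierkens2016}.

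His proof relates the acceptance probability of a move to that of the reverse move. A lemma shows that one Hastings ratio is below $1$ exactly when the other is above $1$, and three cases are then distinguished. In general state spaces the lemma requires the chain rule for Radon-Nikodym derivatives, and equivalence of the forward and backward proposal measures. For countable spaces the case distinction can be avoided with the identity $\min(a,b) = c + \min(a-c,b-c)$. This identity is used in \cite[Proposition 2.10]{Bierkens2016}, and by Vialaret and Maire \cite[Appendix G]{VialaretMaire2020} for a lifted variant of NRMH. These computations are the closest earlier work known to us.

In this paper we look at the rejected moves instead. The vorticity of the proposal exceeds the desired vorticity by a skew-symmetric matrix $D$. The algorithm rejects exactly $D^+$, and the vorticity of $D^+$ is $D$. This is the whole proof, and it is written out in Section~\ref{sec:discrete}. For countable spaces it is about as long as a computation with the identity above, so the saving there is slight. The saving is larger in general spaces (Appendix~\ref{app:general}), where the proof stays the same length and needs neither the chain rule nor the equivalence assumption. Working with the joint law of the current and the proposed state, and with its reflection, goes back to Tierney \cite{Tierney1998}. For ordinary MH, the view that rejection removes the excess of a flow over its reverse underlies the work of Billera and Diaconis \cite{BilleraDiaconis2001}.

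Densities on $\R^n$ are treated in Section~\ref{sec:euclidean}. There we also strengthen the result of \cite{Bierkens2016} with the longest proof, Theorem 4.2, which provides admissible vorticities for Gaussian targets. Our proof of it is in Appendix~\ref{app:gaussian}. Section~\ref{sec:discussion} contains some closing comments. No result of \cite{Bierkens2016} is used in any of the proofs.

\subsection{Notation}
We write $t^+ = \max(t,0)$. A prime denotes transposition: $M'(x,y) = M(y,x)$ for a matrix or function $M$, and for a measure $M$ on a product space $M'$ is its image under $(x,y) \mapsto (y,x)$. The operator norm of a matrix with respect to the Euclidean norm is $\|\cdot\|$. For symmetric matrices, $X \preceq Y$ means that $Y - X$ is positive semidefinite.

\section{Metropolis-Hastings with prescribed vorticity}
\label{sec:discrete}

We recall the notion of vorticity in Section~\ref{sec:vorticity}, prove the main result in Section~\ref{sec:main}, and comment on its hypotheses in Section~\ref{sec:observations}.

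\subsection{Flows and vorticity}
\label{sec:vorticity}
Let $S$ be finite or countable, and let $\pi : S \to (0,\infty)$ be a distribution, not necessarily normalized. The \emph{flow} of a transition matrix $P$ is the matrix $\pi(x) P(x,y)$. Its \emph{vorticity} is the flow minus its transpose, $\pi(x) P(x,y) - \pi(y) P(y,x)$. A \emph{vorticity matrix} is a matrix $\Gamma$ with $\Gamma' = -\Gamma$ and $\sum_y \Gamma(x,y) = 0$ for all $x$.

\subsection{The algorithm and the main result}
\label{sec:main}
Let $Q$ be a transition matrix, with flow $F(x,y) := \pi(x) Q(x,y)$. Let $\Gamma$ be a vorticity matrix such that
\begin{equation} \label{eq:bound}
\Gamma(x,y) + F(y,x) \geq 0 \quad \mbox{for all } x,y.
\end{equation}
NRMH accepts a move from $x$ to $y$, proposed by $Q$, with probability
\begin{equation} \label{eq:acceptance}
A(x,y) := \min\left(1, \frac{\Gamma(x,y) + F(y,x)}{F(x,y)}\right),
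\end{equation}
where $A(x,y) := 1$ if $F(x,y) = 0$. Its transition matrix $P$ has entries $P(x,y) = Q(x,y) A(x,y)$ for $x \neq y$, and diagonal entries that make the rows sum to $1$.

\begin{theorem} \label{thm:main}
Let $Q$ be a transition matrix and $\Gamma$ a vorticity matrix satisfying~\eqref{eq:bound}. Then $P$ has vorticity $\Gamma$ and invariant distribution $\pi$.
\end{theorem}

\begin{proof}
Put $D := F - F' - \Gamma$, so that $D' = -D$. With products and positive parts taken entrywise, the rejected flow is
\begin{equation} \label{eq:rejected}
F - FA = D^+.
\end{equation}
This is~\eqref{eq:acceptance} multiplied by $F$; where $F = 0$, both sides vanish by~\eqref{eq:bound}. Subtracting the transpose of~\eqref{eq:rejected} and using $D^+ - (D^+)' = D^+ - (-D)^+ = D$, we get
\begin{equation} \label{eq:accepted}
FA - (FA)' = F - F' - D = \Gamma.
\end{equation}
Off the diagonal $FA$ is the flow of $P$, so $\pi(x) P(x,y) - \pi(y) P(y,x) = \Gamma(x,y)$ for all $x,y$. Summing over $y$ gives $\pi(x) = \sum_y \pi(y) P(y,x)$.
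\end{proof}

\subsection{Observations on the hypotheses}
\label{sec:observations}

\begin{remark}
Theorem 2.5 of \cite{Bierkens2016} is Theorem~\ref{thm:main} with the additional assumption that $Q(x,y) = 0$ implies $Q(y,x) = 0$. Without that assumption one-way moves are allowed. For instance, if $Q$ is any chain that preserves $\pi$ and $\Gamma$ is its vorticity, then~\eqref{eq:bound} holds, $D = 0$ and $P = Q$.
\end{remark}

\begin{remark} \label{rem:optimal}
Condition~\eqref{eq:bound} cannot be weakened. Suppose that some acceptance rule for $Q$ gives a chain with vorticity $\Gamma$. Its rejected flow $L$ satisfies $0 \leq L \leq F$ and $L - L' = D$, and therefore $D^+ \leq L \leq F$. The inequality $D \leq F$ is~\eqref{eq:bound}. The inequality $D^+ \leq L$ says that NRMH rejects every move as rarely as possible. For $\Gamma = 0$ this is the familiar maximality of the MH acceptance probability \cite{Peskun1973,BilleraDiaconis2001}.
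\end{remark}

\section{NRMH for densities on $\R^n$}
\label{sec:euclidean}

The computation above is pointwise, so it applies to densities as it stands. State spaces without a reference measure are left to Appendix~\ref{app:general}.

\subsection{Arbitrary targets}
Let $\pi : \R^n \to [0,\infty)$ be measurable, and let $q(x,y)$ be a transition density. A \emph{vorticity density} is an integrable function $\gamma$ on $\R^n \times \R^n$ with $\gamma' = -\gamma$ and $\int_{E \times \R^n} \gamma = 0$ for all Borel sets $E$. Condition~\eqref{eq:bound} now reads
\begin{equation} \label{eq:bound_density}
\gamma(x,y) + \pi(y) q(y,x) \geq 0 \quad \mbox{for all } x,y.
\end{equation}
Define $A$ by~\eqref{eq:acceptance}, with $F(x,y) := \pi(x) q(x,y)$ and with $\gamma$ in place of $\Gamma$. Put
\[ P(x,dy) := A(x,y) q(x,y) \, dy + r(x) \delta_x(dy), \qquad r(x) := 1 - \int A(x,y) q(x,y) \, dy. \]

\begin{theorem} \label{thm:density}
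If the vorticity density $\gamma$ satisfies~\eqref{eq:bound_density}, then $P$ is a Markov kernel with invariant density $\pi$.
\end{theorem}

\begin{proof}
Since $0 \leq A \leq 1$, $P$ is a Markov kernel. As in~\eqref{eq:rejected} and~\eqref{eq:accepted}, $FA = (FA)' + \gamma$. Integration over $E \times \R^n$ gives
\[ \int_E \pi(x) (1 - r(x)) \, dx = \int \pi(y) \int_E A(y,x) q(y,x) \, dx \, dy. \]
Adding $\int_E \pi r$ to both sides gives $\int_E \pi = \int \pi(y) P(y,E) \, dy$.
\end{proof}

This contains \cite[Theorem 4.1]{Bierkens2016}. There the inequality in~\eqref{eq:bound_density} is assumed where $F(x,y) \neq 0$, and both of its terms are assumed to vanish elsewhere.

\subsection{Gaussian targets}
\label{sec:gaussian}
The following construction is from \cite[Section 4.3]{Bierkens2016}. Let $\pi$ be the density of $N(0,V)$, with $V$ positive definite, and let $J$ be a skew-symmetric matrix. For $h, \sigma > 0$ put
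\[ B := -(I+J)V^{-1}, \qquad T := I + hB, \]
and let $q(x,\cdot)$ be the density of $N(Tx, 2h\sigma^2 I)$. If $T$ has spectral radius less than $1$, the equation
\begin{equation} \label{eq:lyapunov}
\Sigma = 2h\sigma^2 I + T \Sigma T'
\end{equation}
has a unique solution, and the density $\rho$ of $N(0,\Sigma)$ is invariant for $q$. Consequently
\[ \gamma(x,y) := \rho(x) q(x,y) - \rho(y) q(y,x) \]
is a vorticity density. The problem is to find $c > 0$ such that $c\gamma$ satisfies~\eqref{eq:bound_density}. Define
\[ K := (I+J) V^{-1} (I-J), \qquad C_1 := \|V^{-1/2} K V^{1/2}\|, \qquad C_2 := \|V^{-1/2}(I+J)V^{-1/2}\|^2 \, \|V\|. \]
The next theorem is proved in Appendix~\ref{app:gaussian}.

\begin{theorem} \label{thm:gaussian}
Suppose that $h, \sigma, c > 0$ satisfy
\begin{equation} \label{eq:new}
\sigma^2 \leq 1 - \half h \|K\| \quad \mbox{and} \quad c \leq \sigma^n.
\end{equation}
Then $T$ has spectral radius less than $1$, and $c\gamma$ satisfies~\eqref{eq:bound_density}. Condition~\eqref{eq:new} holds in particular under the hypotheses of \cite[Theorem 4.2]{Bierkens2016}, which are
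\begin{equation} \label{eq:old}
h < \frac{2}{C_2}, \qquad \sigma^2 \leq \frac{2 - hC_2}{2 - h(C_2 - C_1)}, \qquad c \leq \sigma^n.
\end{equation}
\end{theorem}

\begin{remark}
In the three-dimensional example of \cite[Section 4.4.1]{Bierkens2016}, the matrix $K$ has characteristic polynomial $(\lambda - 6)(\lambda^2 - 16\lambda + 24)$, so $\|K\| = 8 + 2\sqrt{10}$. That example uses $\sigma = 0.8109$ and $h = 0.0334$. For the same $\sigma$, condition~\eqref{eq:new} allows $h = 0.0478$.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Each hypothesis on $\Gamma$ has one task in the proof. The bound~\eqref{eq:bound} ensures that the flow $D^+$ is available to be rejected. Skew-symmetry ensures that rejecting it removes the excess vorticity $D$. The vanishing row sums turn the resulting identity into invariance.

In the Gaussian case the target enters~\eqref{eq:bound_density} only through the inequality $c\rho \leq \pi$. Hence $c\gamma$ is admissible for every target density that lies above $c\rho$. We have not addressed irreducibility or rates of convergence. In particular, the question raised in \cite{Bierkens2016} of whether NRMH can compete with an optimally tuned Langevin sampler is not settled by the larger step sizes allowed here.

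\appendix

\section{Arbitrary measurable spaces}
\label{app:general}

Let $(S,\mathcal S)$ be a measurable space, $\pi$ a finite measure on it, and $Q$ a Markov kernel. Put $F(dx,dy) := \pi(dx) Q(x,dy)$. A \emph{vorticity measure} is a finite signed measure $\Gamma$ on $S \times S$ with $\Gamma' = -\Gamma$ and $\Gamma(E \times S) = 0$ for all $E \in \mathcal S$. Assume that $\Gamma + F' \geq 0$, and write the Lebesgue decomposition of this measure as
\[ \Gamma + F' = R F + Z, \]
where $R \geq 0$ is a measurable function and the measure $Z \geq 0$ is singular with respect to $F$. Put $A := \min(1,R)$ and
\[ P(x,dy) := A(x,y) Q(x,dy) + r(x) \delta_x(dy), \qquad r(x) := 1 - \int A(x,y) Q(x,dy). \]

We use the Jordan decomposition \cite[Chapter 6]{Rudin1987}: a finite signed measure $D$ can be written in exactly one way as $D^+ - D^-$ with $D^+, D^- \geq 0$ mutually singular.

\begin{theorem} \label{thm:general}
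Let $\Gamma$ be a vorticity measure with $\Gamma + F' \geq 0$. Then $F_P(dx,dy) := \pi(dx) P(x,dy)$ satisfies $F_P - F_P' = \Gamma$, and $\pi$ is invariant for $P$.
\end{theorem}

\begin{proof}
Put $D := F - F' - \Gamma = (1-R)F - Z$. Then $D^+ = (1-R)^+ F = F - AF$. Since $D' = -D$, uniqueness of the Jordan decomposition gives $(D^+)' = D^-$. The measure $\pi(dx) r(x) \delta_x(dy)$ is symmetric, so
\[ F_P - F_P' = AF - (AF)' = F - F' - (D^+ - D^-) = \Gamma. \]
Evaluating at $E \times S$ gives $\pi(E) = \int \pi(dy) P(y,E)$.
\end{proof}

In \cite[Theorem A.4]{Bierkens2016} it is assumed that $F$ and $F'$ are equivalent, that $\Gamma \ll F$, and that $d\Gamma/dF + dF'/dF \geq 0$. The last expression is then $R$, and $Z = 0$, so that theorem is a special case of Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:gaussian}}
\label{app:gaussian}

The comparison $\sigma^2 V \preceq \Sigma \preceq V$ is also the goal of \cite[Appendix B]{Bierkens2016}. There it is reached through eigenvalue estimates, a continuous time Lyapunov equation and a semigroup bound, and it is then applied to Gaussian densities on $\R^{2n}$. We obtain it from the standard series solution of~\eqref{eq:lyapunov}, see e.g.\ \cite[Chapter 13]{LancasterTismenetsky1985}, and apply it on $\R^n$. We use that $0 \prec X \preceq Y$ implies $Y^{-1} \preceq X^{-1}$ and $\det X \leq \det Y$ \cite[Corollary 7.7.4]{HornJohnson1990}.

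\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
We have $BV + VB' = -2I$ and $BVB' = K \succeq 0$. Hence $V - TVT' = 2hI - h^2 K$, and by~\eqref{eq:new},
\[ 2h\sigma^2 I \preceq V - TVT' \preceq 2hI. \]
Multiply by $T^k$ on the left and by $(T')^k$ on the right, and sum over $0 \leq k < m$. The middle terms telescope, and
\[ \Sigma_m \preceq V - T^m V (T')^m \preceq \sigma^{-2} \Sigma_m, \quad \mbox{where} \quad \Sigma_m := 2h\sigma^2 \sum_{k=0}^{m-1} T^k (T')^k. \]
The increasing sequence $\Sigma_m$ is thus bounded by $V$, and so converges. Therefore $T^m \to 0$, which means that $T$ has spectral radius less than $1$. The limit of $\Sigma_m$ is the solution $\Sigma$ of~\eqref{eq:lyapunov}, and letting $m \to \infty$ gives $\Sigma \preceq V \preceq \sigma^{-2} \Sigma$. It follows that
\[ \frac{\rho(y)}{\pi(y)} = \left( \frac{\det V}{\det \Sigma} \right)^{1/2} \exp\left( -\half y' (\Sigma^{-1} - V^{-1}) y \right) \leq \sigma^{-n} \leq \frac 1 c, \]
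and hence
\[ c\gamma(x,y) + \pi(y) q(y,x) = c\rho(x) q(x,y) + \bigl( \pi(y) - c\rho(y) \bigr) q(y,x) \geq 0. \]

It remains to show that~\eqref{eq:old} implies~\eqref{eq:new}. The number $\|K\|$ is an eigenvalue of $K$, and so also of $V^{-1/2} K V^{1/2}$. This matrix equals $GG'V$ with $G := V^{-1/2}(I+J)V^{-1/2}$. Hence $\|K\| \leq C_1 \leq C_2$. Under~\eqref{eq:old} we therefore have $0 < 2 - h(C_2 - C_1) \leq 2$, and
\[ \sigma^2 \leq 1 - \frac{hC_1}{2 - h(C_2 - C_1)} \leq 1 - \half h C_1 \leq 1 - \half h \|K\|. \qedhere \]
\end{proof}

\end{document}
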